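\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal W}
\newcommand{\Linf}{\mathcal L_\infty}

\begin{document}

\title[Bourgain--Delbaen spaces are ALR]
{Bourgain--Delbaen spaces are\\absolute Lipschitz retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

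\begin{abstract}
We prove that every Bourgain--Delbaen space of weight $\theta<1/2$ is an
absolute Lipschitz retract, with a constant that depends only on $\theta$.
This answers Lindenstrauss's retraction question affirmatively for all the
original spaces of Bourgain and Delbaen and for the Argyros--Haydon space.
In particular, an infinite-dimensional Banach space can be an absolute
Lipschitz retract without containing $c_0$. We also show that every separable
Banach space embeds into a separable absolute Lipschitz retract so that the
quotient has the Radon--Nikodym and Schur properties. The retraction is
obtained by truncating the defects of linear tests at a Lipschitz threshold,
and then removing the remaining error by a sequence of linear corrections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the union of a strictly increasing sequence of finite sets
$\varnothing=\Gamma_0\subset\Gamma_1\subset\cdots$, and let $\rk\gamma$ be
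the least $n$ with $\gamma\in\Gamma_n$. Fix $0\le\theta<1/2$. Suppose that
each $\gamma\in\Gamma$ comes with an integer $0\le m(\gamma)<\rk\gamma$ and
two functionals
\begin{equation}\label{eq:data}
\tau_\gamma\in\ell_1(\Gamma_{m(\gamma)}),\quad\|\tau_\gamma\|_1\le1,\qquad
\psi_\gamma\in\ell_1(\Gamma_{\rk\gamma-1}),\quad\|\psi_\gamma\|_1\le\theta.
\end{equation}
Recursion on the rank defines linear functionals $c_\gamma$, which we call
\emph{tests}, and linear maps $P_n$ on $\R^\Gamma$:
\begin{equation}\label{eq:tests}
c_\gamma(x)=\tau_\gamma(x)+\psi_\gamma(x-P_{m(\gamma)}x),\qquad
(P_nx)_\gamma=
\begin{cases}x_\gamma,&\rk\gamma\le n,\\
c_\gamma(P_nx),&\rk\gamma>n.\end{cases}
\end{equation}
The range $E_n$ of $P_n$ consists of the vectors with $x_\gamma=c_\gamma(x)$
whenever $\rk\gamma>n$. These vectors are bounded (Lemma~\ref{lem:bounded}),
and the closure $Y$ of $\bigcup_nE_n$ in $\ell_\infty(\Gamma)$ is a separable
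$\Linf$-space. We call $Y$ a \emph{Bourgain--Delbaen space of weight
$\theta$}. This is the scheme of~\cite{BourgainDelbaen} in the form given to
it in~\cite{ArgyrosHaydon}, except that we do not require $\tau_\gamma$ to be
a multiple of a single coordinate.

We say that a metric space is an \emph{absolute $L$-Lipschitz retract} if it
is the image of an $L$-Lipschitz retraction of any metric space in which it
lies isometrically. We drop $L$ from the name when its value does not matter.
A Banach space has this property if and only if it is an $\Linf$-space and a
Lipschitz retract of its bidual;
see~\cite{Lindenstrauss,BenyaminiLindenstrauss}.

In 1964, Lindenstrauss~\cite{Lindenstrauss} asked whether every Banach space
is a Lipschitz retract of its bidual. Kalton~\cite{Kalton2011} gave a
nonseparable counterexample, and separable ones were found in 2026. In
particular, Su\'arez~\cite{Suarez} constructed separable $\Linf$-spaces that
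are not even uniform retracts of their biduals. So the question has to be
decided space by space, even within the class $\Linf$. Our main result
decides it for the Bourgain--Delbaen spaces.

\begin{theorem}\label{thm:main}
Every Bourgain--Delbaen space of weight $\theta<1/2$ is an absolute
$C(1-2\theta)^{-10}$-Lipschitz retract, where $C$ is a universal constant.
\end{theorem}

The original spaces of~\cite{BourgainDelbaen} have
$\tau_\gamma=\pm a\,e_\xi^*$ and $\psi_\gamma=\pm b\,e_\zeta^*$, where
$0<b<a\le1$ and $a+2b\lambda\le\lambda$ for some $\lambda>1$. The last
condition forces $b<1/2$, so Theorem~\ref{thm:main} covers all admissible
parameters. For $a=1$ these spaces have the Radon--Nikodym and Schur
properties. For $a<1<a+b$ they have the Radon--Nikodym property, and their
duals are isomorphic to $\ell_1$. The space of Argyros and
Haydon~\cite{ArgyrosHaydon} has weight $1/4$. Hence we obtain the following.

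\begin{corollary}\label{cor:examples}
Each of the following occurs for an infinite-dimensional separable Banach
space that is an absolute Lipschitz retract:
\begin{enumerate}
\item[(a)] it has the Radon--Nikodym property and the Schur property;
\item[(b)] it has the Radon--Nikodym property and its dual is isomorphic to
$\ell_1$;
\item[(c)] it is hereditarily indecomposable, and every bounded operator on
it is a compact perturbation of a multiple of the identity.
\end{enumerate}
None of these spaces contains an isomorphic copy of $c_0$.
\end{corollary}

This is in contrast with the linear theory, where every infinite-dimensional
injective space contains $c_0$~\cite{Pelczynski}. It is also in contrast with
the earlier Banach space examples of absolute Lipschitz retracts that we know
of. Besides injective spaces, these include $c_0$ and $C(K)$ for metrizable
$K$~\cite{Lindenstrauss,Kalton2007}, spaces of bounded uniformly continuous
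functions~\cite[Theorem~1.6]{BenyaminiLindenstrauss}, and $C(K)$ for
monotonically normal $K$~\cite{Candido}. In infinite dimensions they all
contain $c_0$. Kalton~\cite{Kalton2012} proved that a space with an
unconditional finite-dimensional decomposition, or a separable order
continuous Banach lattice, is a Lipschitz retract of its bidual. In the
absence of $c_0$, either hypothesis makes the space linearly complemented in
its bidual, so neither applies to the spaces in
Corollary~\ref{cor:examples}. To our knowledge it was open both whether these
spaces are Lipschitz retracts of their biduals and whether an
infinite-dimensional absolute Lipschitz retract can be a Banach space without
$c_0$. We do not know where these two offshoots of Lindenstrauss's question
were first singled out.

A related problem concerns superspaces. Bourgain and
Pisier~\cite{BourgainPisier} embedded every separable Banach space into a
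separable $\Linf$-space so that the quotient has the Radon--Nikodym and Schur
properties. On the other hand, every separable Banach space lies in a
separable $\Linf$-space that is not an absolute Lipschitz
retract~\cite[Corollary~8.5]{Suarez}. Our second result shows that a
superspace of the first kind can always be chosen to be an absolute Lipschitz
retract.

\begin{theorem}\label{thm:embedding}
There is a universal constant $L$ such that every separable Banach space $X$
is $2$-isomorphic to a subspace $X_0$ of an infinite-dimensional separable
Banach space $Y$ with the following properties: $Y$ is an absolute
$L$-Lipschitz retract, and $Y/X_0$ has the Radon--Nikodym and Schur
properties.
\end{theorem}

The Radon--Nikodym property, the Schur property, and the absence of $c_0$ are
three-space properties~\cite{CastilloGonzalez}. Thus $Y$ inherits each of
them from $X$. The case $X=\{0\}$ gives a proof of
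Corollary~\ref{cor:examples}(a) that does not depend
on~\cite{BourgainDelbaen}.

Our starting point is the method by which Kovalev~\cite{Kovalev} proved that
symmetric products of absolute Lipschitz retracts are again such retracts.
He describes the target inside $\ell_\infty$ by coordinates and tests,
measures the defects of an arbitrary vector, and truncates at a Lipschitz
threshold chosen so that the surviving constraints are consistent. Truncation
at a threshold also underlies Lindenstrauss's retraction of $\ell_\infty$
onto $c_0$. For the tests~\eqref{eq:tests} it does not apply directly: their
norms may exceed $1$, so errors can grow from one rank to the next.

We therefore replace the vectors $x-P_mx$ in~\eqref{eq:tests} by external
\emph{inputs} $I_m$ that vanish for large $m$. What remains of the tests is
contractive, and truncation at a threshold that grows with the rank produces
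a vector $y$ that passes all the modified tests of high rank
(Proposition~\ref{prop:truncation}). The inputs are now wrong, in the sense
that $I_m\ne y-P_my$. The main new observation is that for large $m$ this
error is at most $\theta/(1-\theta)<1$ times its supremum over all $m$
(Lemma~\ref{lem:tail}). It follows that a small linear correction reduces
both the size and the Lipschitz constant of the error by a fixed factor. The
$j$th correction adds a term of polynomial growth in $j$ times the size of
the error, and these terms are summable.

In Section~\ref{sec:prelim} we collect the linear estimates and define the
cutoff functions. The truncation is carried out in
Section~\ref{sec:truncation} and the corrections in Section~\ref{sec:main}.
Theorem~\ref{thm:embedding} is proved in Section~\ref{sec:embedding}, and
Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

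Scalars are real. Through Section~\ref{sec:main} we fix the
data~\eqref{eq:data} and write
\[
W=\ell_\infty(\Gamma),\qquad \lambda=\frac1{1-2\theta},\qquad
\mu=1+\lambda\ge2,\qquad Q_n=\mathrm{id}-P_n.
\]
The vector $P_nx$ depends only on the restriction $x|_{\Gamma_n}$, and
$E_n\subset E_{n+1}$. Therefore $P_mP_n=P_{\min(m,n)}$. Note that $P_0=0$.
The first lemma is standard~\cite{BourgainDelbaen,ArgyrosHaydon}.

\begin{lemma}\label{lem:bounded}
We have $\|P_nx\|\le\lambda\|x|_{\Gamma_n}\|$. Consequently,
$\|Q_nx\|\le\mu\dist(x,E_n)$ for $x\in W$, and
$Y=\{x\in W:\|Q_nx\|\to0\}$.
\end{lemma}

\begin{proof}
We prove $|(P_nx)_\gamma|\le\lambda\|x|_{\Gamma_n}\|$ for all $n$ at once, by
induction on $\rk\gamma$. We may assume that $\rk\gamma>n$ and
$\|x|_{\Gamma_n}\|\le1$. Let $m=m(\gamma)$. If $m\ge n$, then
$(P_nx)_\gamma=\tau_\gamma(P_nx)$, which is at most $\lambda$ in absolute
value. If $m<n$, then
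$(P_nx)_\gamma=\tau_\gamma(x)+\psi_\gamma(P_nx-P_mx)$, which is at most
$1+2\theta\lambda=\lambda$ in absolute value. The other claims follow because
$\|Q_n\|\le\mu$ and $Q_n$ vanishes on $E_n$.
\end{proof}

Let $\W$ be the space of bounded sequences $I=(I_n)_{n\ge0}$ in $W$, with the
supremum norm. We use three linear maps, $Q\colon W\to\W$, $B\colon\W\to W$,
and $S\colon\R^\Gamma\to\R^\Gamma$, given by
\[
Qx=(Q_nx)_{n\ge0},\qquad (BI)_\gamma=\psi_\gamma(I_{m(\gamma)}),\qquad
(Sx)_\gamma=x_\gamma-\tau_\gamma(x).
\]
Then $\|Q\|\le\mu$ and $\|B\|\le\theta$. The map $S$ is a bijection, since
the equation $Sx=f$ can be solved by recursion on the rank.

We say that $\gamma$ \emph{straddles} $n$ if $m(\gamma)<n<\rk\gamma$. Since
$Q_mP_n$ equals $Q_m-Q_n$ for $m<n$ and vanishes for $m\ge n$, the
definition~\eqref{eq:tests} gives, for $\rk\gamma>n$,
\begin{equation}\label{eq:SP}
(SP_nx)_\gamma=
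\begin{cases}
\psi_\gamma(Q_{m(\gamma)}x-Q_nx),&\gamma\text{ straddles }n,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:straddle}
Suppose that $Sx$ is bounded and vanishes at every $\gamma$ that does not
straddle $n$. Then $x=0$ on $\Gamma_n$ and $\|x\|\le\|Sx\|$.
\end{lemma}

\begin{proof}
On $\Gamma_n$ we have $x_\gamma=\tau_\gamma(x)$, so $x=0$ there by induction.
If $\gamma$ straddles $n$, then $\tau_\gamma(x)=0$ and
$x_\gamma=(Sx)_\gamma$. Otherwise $x_\gamma=\tau_\gamma(x)$. As
$\|\tau_\gamma\|_1\le1$, the bound follows by induction on the rank.
\end{proof}

A pair $(y,I)\in W\times\W$ is \emph{consistent beyond $n$} if
\begin{equation}\label{eq:consistent}
I_m=0\quad\text{for }m\ge n,\qquad
(Sy)_\gamma=(BI)_\gamma\quad\text{for }\rk\gamma>n.
\end{equation}
The pairs that are consistent beyond $n$ form a linear space, which increases
with $n$. The \emph{defect} of a pair $(y,I)$ is $K=Qy-I\in\W$. A consistent
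pair with zero defect has $y\in Y$.

\begin{lemma}\label{lem:tail}
If $(y,I)$ is consistent beyond $n$ and has defect $K$, then
\[
\|K_n\|\le\frac{\theta}{1-\theta}\,\|K\|.
\]
\end{lemma}

\begin{proof}
The vector $K_n=y-P_ny$ vanishes on $\Gamma_n$, and hence so does $SK_n$. Let
$\rk\gamma>n$ and $m=m(\gamma)$. If $m\ge n$, then $(SK_n)_\gamma=0$
by~\eqref{eq:SP} and~\eqref{eq:consistent}. If $m<n$, the same formulas give
\[
(SK_n)_\gamma=\psi_\gamma(I_m-Q_my+Q_ny)=\psi_\gamma(K_n-K_m).
\]
Lemma~\ref{lem:straddle} now yields $\|K_n\|\le\theta(\|K_n\|+\|K\|)$.
\end{proof}

We next decide at which ranks the successive modifications of a vector take
place. The rule must be Lipschitz in the vector. It is based on distances to
the spaces $E_n$, much as tail norms are used in~\cite{Kalton2012}. For
$z\in W\setminus Y$ let
\[
d=\dist(z,Y)>0,\qquad
u_n=\frac{\min(\dist(z,E_n),2d)}{d}-1,\qquad
N_i=\min\{n:u_n\le1/i\},\quad i\ge1.
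\]
The sequence $(u_n)$ is nonincreasing, lies in $[0,1]$, and tends to $0$.
Thus $N_1\le N_2\le\cdots$ are finite. Let $\rho_i\colon\R\to[0,1]$ be equal
to $0$ on $(-\infty,1/(i+1)]$, equal to $1$ on $[1/i,\infty)$, and affine in
between. Define
\[
\chi^i_n=\rho_i(u_n),\qquad \kappa^i_\gamma=1-\chi^i_{\rk\gamma-1}.
\]
These cutoffs take values in $[0,1]$ and satisfy
\begin{equation}\label{eq:cutoffs}
\chi^i_n=\begin{cases}1,&n<N_i,\\0,&n\ge N_{i+1},\end{cases}
\qquad
\kappa^i_\gamma=\begin{cases}0,&\rk\gamma\le N_i,\\
1,&\rk\gamma>N_{i+1}.\end{cases}
\end{equation}
We let $\chi^i$ act on $\W$, and $\kappa^i$ on $W$, by termwise
multiplication.

When two vectors $z,z'\in W\setminus Y$ are compared, objects built from $z'$
carry a prime, and we write
\[
t=\|z-z'\|,\qquad \bar d=\max(d,d'),\qquad \delta=\sup_n|u_n-u_n'|.
\]

\begin{lemma}\label{lem:clock}
For $z,z'\in W\setminus Y$ and $i\ge1$ the following hold.
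\begin{enumerate}
\item[(a)] $\delta\bar d\le4t$.
\item[(b)] Each of $\chi^i_n$ and $\kappa^i_\gamma$ changes by at most
$i(i+1)\delta$ when $z$ is replaced by $z'$.
\item[(c)] If $i(i+1)\delta\le1$, then $N_i'\le N_{i+1}$ and
$N_i\le N_{i+1}'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $d=\bar d$, and put $s=\min(\dist(z,E_n),2d)$. Then
$|s-s'|\le2t$ and $s'\le2d'$, so
\[
|u_n-u_n'|\le\frac{|s-s'|}{d}+\frac{s'}{d'}\cdot\frac{|d-d'|}{d}
\le\frac{4t}{d}.
\]
This is (a). Part (b) holds because $\rho_i$ is $i(i+1)$-Lipschitz. Under the
hypothesis of (c), the inequality $u_n\le1/(i+1)$ implies $u_n'\le1/i$, and
likewise with $z$ and $z'$ exchanged.
\end{proof}

\section{Reconstruction by truncation}\label{sec:truncation}

The following proposition replaces an arbitrary vector by a nearby consistent
pair. It is the only place where coordinates are truncated.

\begin{proposition}\label{prop:truncation}
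To each $z\in W\setminus Y$ one can assign a pair $(y,I)$ that is consistent
beyond $N_4$ so that $y$ and the defect $K=Qy-I$ satisfy
\begin{gather}
\|y-z\|\le8\mu d,\qquad \|K\|\le9\mu^2d,\label{eq:size0}\\
\|y-y'\|\le400\mu t,\qquad \|K-K'\|\le409\mu^2t.\label{eq:lip0}
\end{gather}
\end{proposition}

\begin{proof}
\textsc{Step 1: inputs.} Let
\[
I=\chi^1Qz,\qquad H=Qz-I.
\]
By~\eqref{eq:cutoffs}, $I_n=0$ for $n\ge N_2$. If $\chi^1_n<1$, then $u_n<1$.
This means that $\dist(z,E_n)<2d$, and so $\|Q_nz\|\le2\mu d$ by
Lemma~\ref{lem:bounded}. Hence
\begin{equation}\label{eq:H}
\|H\|\le2\mu d.
\end{equation}
To compare $H_n$ with $H_n'$, abbreviate $\chi=\chi^1_n$ and assume by
symmetry that $\chi'\le\chi$. Then
\[
H_n-H_n'=(1-\chi)Q_n(z-z')+(\chi'-\chi)Q_nz'.
\]
If the last term is nonzero, then $\chi'<1$. In that case its norm is at most
$2\delta\cdot2\mu d'\le16\mu t$ by Lemma~\ref{lem:clock}. Therefore
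$\|H-H'\|\le17\mu t$, and
\begin{equation}\label{eq:Ilip}
\|I-I'\|\le18\mu t.
\end{equation}

\textsc{Step 2: truncation.} The \emph{threshold} at $\gamma$ is
$\sigma_\gamma=8\mu d\,\kappa^3_\gamma$. Define $y$ by recursion on the rank:
\begin{equation}\label{eq:truncate}
e_\gamma=\tau_\gamma(y)+(BI)_\gamma,\qquad
y_\gamma=e_\gamma+\sign(z_\gamma-e_\gamma)
\bigl(|z_\gamma-e_\gamma|-\sigma_\gamma\bigr)^+.
\end{equation}
Equivalently, $y_\gamma$ is the median of $z_\gamma-\sigma_\gamma$,
$e_\gamma$, and $z_\gamma+\sigma_\gamma$. (A recursion of this form is known
in the theory of hysteresis as the play
operator~\cite{KrasnoselskiiPokrovskii}.) Thus $y_\gamma$ lies between
$e_\gamma$ and $z_\gamma$, we have $\|y-z\|\le8\mu d$, and $y=z$ on
$\Gamma_{N_3}$.

\textsc{Step 3: consistency.} Put $n=N_3$. Let $w\in\R^\Gamma$ be the vector
that equals $z$ on $\Gamma_n$ and satisfies $(Sw)_\gamma=(BI)_\gamma$ for
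$\rk\gamma>n$. Recall that $I_m=0$ for $m\ge n$; in particular, $Q_nz=H_n$.
By~\eqref{eq:SP}, the vector $S(w-P_nz)$ equals
$\psi_\gamma(H_n-H_{m(\gamma)})$ at each $\gamma$ that straddles $n$, and it
vanishes elsewhere. Lemma~\ref{lem:straddle} and~\eqref{eq:H} give
\[
\|w-z\|\le\|w-P_nz\|+\|H_n\|\le(2\theta+1)\|H\|\le4\mu d.
\]

We claim that $|y_\gamma-w_\gamma|\le4\mu d$ for all $\gamma$. On $\Gamma_n$
the two vectors agree. For $\rk\gamma>n$ we have
$e_\gamma-w_\gamma=\tau_\gamma(y-w)$, so $|e_\gamma-w_\gamma|\le4\mu d$ by
induction. Both $e_\gamma$ and $z_\gamma$ are then within $4\mu d$ of
$w_\gamma$, and so is $y_\gamma$, which lies between them. This proves the
claim. It also shows that $|z_\gamma-e_\gamma|\le8\mu d$ for $\rk\gamma>n$.

If $\rk\gamma>N_4$, then $\sigma_\gamma=8\mu d$, and~\eqref{eq:truncate}
gives $y_\gamma=e_\gamma$. Hence $(y,I)$ is consistent beyond $N_4$.

\textsc{Step 4: Lipschitz bound.} If $\delta>1/6$, then $\bar d\le24t$ by
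Lemma~\ref{lem:clock}(a), and
\[
\|y-y'\|\le t+16\mu\bar d\le400\mu t.
\]
Suppose that $\delta\le1/6$. By Lemma~\ref{lem:clock}(c), the number
$n^*=\max(N_2,N_2')$ is at most $\min(N_3,N_3')$. Parts (a) and (b) of the
same lemma give
\[
|\sigma_\gamma-\sigma_\gamma'|\le8\mu(t+12\delta\bar d)\le392\mu t.
\]
The median is $1$-Lipschitz on $\R^3$ with the maximum norm, so
\[
|y_\gamma-y_\gamma'|\le\max\bigl(400\mu t,\ |e_\gamma-e_\gamma'|\bigr).
\]
If $m(\gamma)<n^*$, then $y=z$ and $y'=z'$ on $\Gamma_{m(\gamma)}$, and
\eqref{eq:Ilip} yields $|e_\gamma-e_\gamma'|\le t+9\mu t$. If
$m(\gamma)\ge n^*$, then both inputs vanish and
$e_\gamma-e_\gamma'=\tau_\gamma(y-y')$. Induction on the rank now gives
$\|y-y'\|\le400\mu t$.

\textsc{Step 5: the defect.} Since $K=Q(y-z)+H$ and $\mu\ge2$, we have
$\|K\|\le(8\mu^2+2\mu)d\le9\mu^2d$. Finally,
$\|K-K'\|\le\mu\|y-y'\|+\|I-I'\|\le409\mu^2t$.
\end{proof}

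\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to remove the defect. Let
\[
\eta=\frac1{\lambda\mu}=\frac{1-2\theta}{\mu},\qquad q=1-\frac\eta2.
\]
These numbers satisfy
\begin{equation}\label{eq:q}
1-\eta+\eta\theta\le q,\qquad \frac{\theta}{1-\theta}+\eta\mu\theta\le q.
\end{equation}
The first inequality holds because $\theta<1/2$. For the second, note that
\[
\eta\bigl(\mu\theta+\tfrac12\bigr)\le\eta\mu=1-2\theta
\le1-\frac{\theta}{1-\theta}.
\]

For $z\in W\setminus Y$ and $i\ge1$, define linear operators
$V_i\colon\W\to W$ and $U_i\colon\W\to\W$ by
\[
V_iK=\eta\,S^{-1}\bigl(\kappa^{i+1}B(\chi^iK)\bigr),\qquad
U_iK=K-\eta\chi^iK+QV_iK.
\]
They depend on $z$ through the cutoffs. By~\eqref{eq:cutoffs}, the vector
$\kappa^{i+1}B(\chi^iK)$ vanishes at every $\gamma$ that does not straddle
$N_{i+1}$. Lemma~\ref{lem:straddle} therefore shows that
\begin{equation}\label{eq:V}
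V_iK=0\text{ on }\Gamma_{N_{i+1}},\qquad \|V_iK\|\le\eta\theta\|K\|.
\end{equation}

\begin{lemma}\label{lem:correction}
Let $z,z'\in W\setminus Y$ and $i\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $(y,I)$ is any pair that is consistent beyond $N_i$,
and let $K$ be its defect. Then the pair $(y+V_iK,\ I+\eta\chi^iK)$ is
consistent beyond $N_{i+2}$, its defect is $U_iK$, and
$\|U_iK\|\le q\|K\|$.
\item[(b)] Both $\|V_i-V_i'\|$ and $\|U_i-U_i'\|$ are at most
$3(i+1)^2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new inputs vanish for $n\ge N_{i+1}$. If $\rk\gamma>N_{i+2}$, then
$\kappa^{i+1}_\gamma=1$, so $S(y+V_iK)$ and $B(I+\eta\chi^iK)$ agree at
$\gamma$. Thus the new pair is consistent beyond $N_{i+2}$. Its defect is
$U_iK$ by the definition of $U_i$.

For $n<N_i$ we have $\chi^i_n=1$, and $P_nV_iK=0$ by~\eqref{eq:V}. Hence
\[
\|(U_iK)_n\|=\|(1-\eta)K_n+V_iK\|\le(1-\eta+\eta\theta)\|K\|.
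\]
For $n\ge N_i$ the pair $(y,I)$ is consistent beyond $n$, so
Lemma~\ref{lem:tail} gives
\[
\|(U_iK)_n\|\le\|K_n\|+\mu\|V_iK\|
\le\Bigl(\frac{\theta}{1-\theta}+\eta\mu\theta\Bigr)\|K\|.
\]
By~\eqref{eq:q}, both bounds are at most $q\|K\|$.

(b) Let $\|K\|\le1$. Put $f=\kappa^{i+1}B(\chi^iK)$, and define $f'$ in the
same way from the cutoffs of $z'$. Lemma~\ref{lem:clock}(b) yields
\[
\|f-f'\|\le\theta\bigl(i(i+1)+(i+1)(i+2)\bigr)\delta\le(i+1)^2\delta.
\]
Every $\gamma$ in the support of $f-f'$ straddles $N_{i+1}$ or $N_{i+1}'$.
Split the support accordingly into two disjoint sets and apply
Lemma~\ref{lem:straddle} to each. This gives
$\|V_i-V_i'\|\le2\eta(i+1)^2\delta$. Since $\eta\mu\le1$, it follows that
\[
\|U_i-U_i'\|\le\eta\,i(i+1)\delta+2\eta\mu(i+1)^2\delta\le3(i+1)^2\delta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $W$ is an absolute $1$-Lipschitz retract. Hence it is enough to
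find a retraction $R\colon W\to Y$ whose Lipschitz constant is at most
$C\lambda^{10}$. Below, $C$ denotes universal constants.

\textsc{Step 1: iteration.} Let $z\in W\setminus Y$, and let $(y^0,I^0)$ be
the pair given by Proposition~\ref{prop:truncation}. For $j\ge0$ put
$i=3j+5$ and
\[
K^j=Qy^j-I^j,\qquad y^{j+1}=y^j+V_iK^j,\qquad I^{j+1}=I^j+\eta\chi^iK^j.
\]
By Lemma~\ref{lem:correction}(a) and induction, the pair $(y^j,I^j)$ is
consistent beyond $N_{i-1}=N_{3j+4}$, and
\begin{equation}\label{eq:decay}
K^{j+1}=U_iK^j,\qquad \|K^j\|\le9\mu^2q^jd.
\end{equation}
In view of~\eqref{eq:V}, the limit $R(z)=\lim_jy^j$ exists. Together
with~\eqref{eq:size0}, we get
\begin{equation}\label{eq:displacement}
\|R(z)-z\|\le8\mu d+\sum_j\|K^j\|\le C\mu^2\eta^{-1}d.
\end{equation}
For fixed $j$ and all large $n$ we have $Q_ny^j=K^j_n$. Therefore
\[
\limsup_{n\to\infty}\|Q_nR(z)\|\le\|K^j\|+\mu\|R(z)-y^j\|.
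\]
The right side tends to $0$ as $j\to\infty$, so $R(z)\in Y$ by
Lemma~\ref{lem:bounded}. For $z\in Y$, set $R(z)=z$.

\textsc{Step 2: comparing the defects.} Let $z,z'\in W\setminus Y$, and put
\[
D_j=\|K^j-(K^j)'\|,\qquad \varepsilon_j=972\mu^2(j+2)^2q^j.
\]
Since $i+1=3(j+2)$, Lemma~\ref{lem:clock}(a) and~\eqref{eq:decay} give
\begin{equation}\label{eq:eps}
3(i+1)^2\delta\,\|(K^j)'\|\le\varepsilon_jt.
\end{equation}
We claim that
\begin{equation}\label{eq:recursion}
D_{j+1}\le qD_j+\varepsilon_jt.
\end{equation}

First suppose that $(i-1)i\,\delta\le1$. Then $N_{i-1}'\le N_i$ by
Lemma~\ref{lem:clock}(c), so the $j$th pairs for $z$ and for $z'$ are both
consistent beyond $N_i$. Their difference is consistent beyond $N_i$ as well,
and its defect is $K^j-(K^j)'$. Now write
\[
K^{j+1}-(K^{j+1})'=U_i\bigl(K^j-(K^j)'\bigr)+(U_i-U_i')(K^j)'.
\]
The first term has norm at most $qD_j$ by Lemma~\ref{lem:correction}(a). The
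second has norm at most $\varepsilon_jt$ by Lemma~\ref{lem:correction}(b)
and~\eqref{eq:eps}.

Next suppose that $(i-1)i\,\delta>1$. Then $\bar d\le4i^2t$ by
Lemma~\ref{lem:clock}(a), and~\eqref{eq:decay} gives
\[
D_{j+1}\le18\mu^2q^j\bar d\le72\mu^2i^2q^jt\le\varepsilon_jt.
\]
This proves~\eqref{eq:recursion}.

\textsc{Step 3: conclusion.} The series $\sum_jD_j$ converges
by~\eqref{eq:decay}, and $\sum_j\varepsilon_j\le C\mu^2\eta^{-3}$.
Summing~\eqref{eq:recursion} over $j$ and using~\eqref{eq:lip0}, we obtain
\[
\sum_jD_j\le\frac{1}{1-q}\Bigl(D_0+t\sum_j\varepsilon_j\Bigr)
\le C\mu^2\eta^{-4}t.
\]
By~\eqref{eq:V}, Lemma~\ref{lem:correction}(b), and~\eqref{eq:eps}, the
increments $V_iK^j$ and $V_i'(K^j)'$ differ by at most $D_j+\varepsilon_jt$.
Hence
\[
\|R(z)-R(z')\|\le400\mu t+\sum_j(D_j+\varepsilon_jt)\le C\mu^2\eta^{-4}t.
\]
If $z\notin Y$ and $z'\in Y$, then $d\le\|z-z'\|$, and the same estimate
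follows from~\eqref{eq:displacement}. Since $\mu\le2\lambda$, we have
$\mu^2\eta^{-4}=\lambda^4\mu^6\le64\lambda^{10}$.
\end{proof}

\section{Embedding into absolute Lipschitz retracts}\label{sec:embedding}

By Theorem~\ref{thm:main}, it suffices to realize the space $Y$ of
Theorem~\ref{thm:embedding} as a Bourgain--Delbaen space of weight $1/4$. The
use of Bourgain--Delbaen coordinates to embed a prescribed space goes back to
Freeman, Odell, and Schlumprecht~\cite{FreemanOdellSchlumprecht}. We will
control the quotient by the following lemma, whose proof follows the familiar
arguments of~\cite{BourgainDelbaen,BourgainPisier}.

\begin{lemma}\label{lem:RNP}
Let $Z$ be a Banach space with norm $\nu$. Suppose that there are seminorms
$\nu_1\le\nu_2\le\cdots$ converging pointwise to $\nu$, each the maximum of
the absolute values of finitely many functionals, and finite-dimensional
subspaces $Z_1\subset Z_2\subset\cdots$ with dense union, such that
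\begin{equation}\label{eq:gain}
\nu(z)\ge\nu_m(z)+\tfrac18\dist(z,Z_m),\qquad z\in Z,\quad m\ge1.
\end{equation}
Then $Z$ has the Radon--Nikodym property and the Schur property.
\end{lemma}

\begin{proof}
For each $m$, compactness gives an $m'$ with $\nu\le2\nu_{m'}$ on $Z_m$.
Approximating $z$ by a nearest point of $Z_m$, we get
\begin{equation}\label{eq:norming}
\nu(z)\le2\nu_{m'}(z)+3\dist(z,Z_m),\qquad z\in Z.
\end{equation}

For the Radon--Nikodym property, we must show that every uniformly bounded
$Z$-valued martingale $(f_k)$ converges in $L_1$;
see~\cite[Chapter~V]{DiestelUhl}. Let $A=\sup_k\E\,\nu(f_k)$ and
$\varepsilon>0$. Choose $k_0$ and $m$ with
$\E\,\nu_m(f_{k_0})>A-\varepsilon$. By Jensen's inequality, the same holds for
$f_k$ with $k\ge k_0$. For these $k$, inequality~\eqref{eq:gain} gives
$\E\dist(f_k,Z_m)\le8\varepsilon$. By~\eqref{eq:norming},
\[
\E\,\nu(f_k-f_l)\le2\,\E\,\nu_{m'}(f_k-f_l)+48\varepsilon,\qquad k,l\ge k_0.
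\]
The first term on the right tends to $0$ by the scalar martingale convergence
theorem. Thus $(f_k)$ is Cauchy in $L_1$.

Now suppose that $(z_k)$ is weakly null and $\nu(z_k)=1$.
By~\eqref{eq:norming}, we have $\liminf_k\dist(z_k,Z_m)\ge1/3$ for each $m$.
Apply~\eqref{eq:gain} to $s+az_k$, and let first $k$ and then $m$ tend to
infinity. This gives
\[
\liminf_{k\to\infty}\nu(s+az_k)\ge\nu(s)+\frac a{24},
\qquad s\in Z,\quad a\ge0.
\]
By equicontinuity, this is uniform for $(s,a)$ in a compact set. We can
therefore pass to a subsequence such that
\[
\nu\Bigl(\sum_{k\le p}a_kz_k\Bigr)\ge\nu\Bigl(\sum_{k<p}a_kz_k\Bigr)
+\frac{a_p}{24}-\frac{2^{-p}}{50}
\]
for all $p$ and all $a_k\in[0,1]$. Every convex combination of this
subsequence has norm at least $1/24-1/50$, contrary to Mazur's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Choose finite-dimensional subspaces $\{0\}=F_0\subset F_1\subset\cdots$ with
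dense union in $X$, and let $r_n=\frac12+2^{-n}$. We take $\theta=1/4$, so
that $\lambda=2$.

\textsc{Step 1: coordinates.} We construct the sets $\Gamma_n$ and the
data~\eqref{eq:data} by induction, together with functionals
$x_\gamma^*\in X^*$ of norm at most $1$. Writing
$(Jx)_\gamma=x_\gamma^*(x)$, we maintain two conditions:
\begin{alignat}{2}
(Jx)_\gamma&=c_\gamma(Jx)&\qquad&\text{for }x\in F_{\rk\gamma-1},
\label{eq:pass}\\
\|(Jx)|_{\Gamma_n}\|&\ge r_{n+1}\|x\|&&\text{for }x\in F_n.
\label{eq:lower}
\end{alignat}
Suppose that $\Gamma_n$ has been constructed. For $0\le m\le n$, the
restrictions to $\Gamma_n$ of the vectors in $E_m+JF_n$ are already
determined. The functionals in the unit ball of $\ell_1(\Gamma_n)$ that
annihilate them form a symmetric polytope. Let $\Phi_{m,n}$ be its set of
vertices. We add three kinds of coordinates of rank $n+1$.
\begin{enumerate}
\item[(i)] Choose finitely many functionals $x^*\in X^*$ of norm at most
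$r_{n+1}$ such that $\max|x^*(x)|\ge r_{n+2}\|x\|$ on $F_{n+1}$. For each of
them, \eqref{eq:lower} and the Hahn--Banach theorem give $\tau$ in the unit
ball of $\ell_1(\Gamma_n)$ with $\tau(Jx)=x^*(x)$ on $F_n$. Add a coordinate
with $m(\gamma)=n$, $\tau_\gamma=\tau$, $\psi_\gamma=0$, and
$x_\gamma^*=x^*$.
\item[(ii)] For each $\phi\in\Phi_{0,n}$, add a coordinate with
$m(\gamma)=n$, $\tau_\gamma=\phi$, $\psi_\gamma=0$, and $x_\gamma^*=0$.
\item[(iii)] For each $1\le m\le n$, each $\phi\in\Phi_{m,n}$, and each
$\xi\in\Gamma_m$ of kind (ii) or (iii), add a coordinate with $m(\gamma)=m$,
$\tau_\gamma=e_\xi^*$, $\psi_\gamma=\phi/4$, and $x_\gamma^*=0$.
\end{enumerate}
Call the coordinates of kinds (ii) and (iii) \emph{null}. In (iii) the
functional $\phi$ annihilates $E_m$, so $c_\gamma(y)=y_\xi+\phi(y)/4$.
Condition~\eqref{eq:pass} holds for all three kinds, and (i)
gives~\eqref{eq:lower} for $n+1$.

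There are null coordinates of every rank, so the resulting space $Y$ is
infinite-dimensional. By~\eqref{eq:pass}, we have $JF_n\subset E_n$.
By~\eqref{eq:lower}, we have $\frac12\|x\|\le\|Jx\|\le\|x\|$ on $X$. Thus
$X_0=JX$ is a subspace of $Y$ that is $2$-isomorphic to $X$.

\textsc{Step 2: the quotient.} For $y\in Y$, let $\nu(y)$ be the supremum of
$|y_\gamma|$ over all null $\gamma$, and let $\nu_m(y)$ be the maximum over
the null $\gamma\in\Gamma_m$. These seminorms vanish on $X_0$, and
$\nu(y)\le\dist(y,X_0)$.

Let $y\in E_n$ and $0\le m\le n$. For $v\in E_m+JF_n$ we have $y-v\in E_n$,
so $\|y-v\|\le2\|(y-v)|_{\Gamma_n}\|$ by Lemma~\ref{lem:bounded}. By duality
in $\ell_\infty(\Gamma_n)$,
\[
\max_{\phi\in\Phi_{m,n}}\phi(y)
=\min_{v\in E_m+JF_n}\|(y-v)|_{\Gamma_n}\|
\ge\tfrac12\dist(y,E_m+X_0).
\]
Moreover, $y_\gamma=c_\gamma(y)$ for all $\gamma$ of rank $n+1$. The
coordinates of kind (ii) now give $\nu(y)\ge\frac12\dist(y,X_0)$. Since
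$\Phi_{m,n}$ is symmetric, those of kind (iii) give
\[
\nu(y)\ge\nu_m(y)+\tfrac18\dist(y,E_m+X_0),\qquad 1\le m\le n.
\]
Both inequalities extend to all $y\in Y$ and all $m\ge1$ by density.

\textsc{Step 3: conclusion.} We have shown that $\nu$ is an equivalent norm
on $Z=Y/X_0$ that does not exceed the quotient norm. It
satisfies~\eqref{eq:gain}, with $Z_m$ the image of $E_m$. By
Lemma~\ref{lem:RNP}, the quotient has the Radon--Nikodym and Schur
properties. By Theorem~\ref{thm:main}, the space $Y$ is an absolute
$L$-Lipschitz retract with $L=2^{10}C$.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

\begin{remark}
By the main theorems of~\cite{Kovalev}, the symmetric products and the finite
subset spaces of every space in Theorem~\ref{thm:main} are absolute Lipschitz
retracts as well. Combining Theorem~\ref{thm:main} with Aharoni's embedding
theorem~\cite{Aharoni}, we also see that each space in
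Corollary~\ref{cor:examples} is bi-Lipschitz equivalent to a Lipschitz
retract of $c_0$.
\end{remark}

Some restriction on the tests is necessary. If one allows arbitrary tests for
which the maps $P_n$ are uniformly bounded, then every separable
infinite-dimensional $\Linf$-space arises up to
isomorphism~\cite{ArgyrosGasparisMotakis}. This includes the counterexamples
of~\cite{Suarez}. Our proof relies on the splitting of each test into a
contractive part supported in $\Gamma_m$ and a small part that depends only
on $Q_mx$. We do not know whether such a splitting can be arranged from a
bound on the $\Linf$-constant alone, so the following remains open.

\begin{question}
Is there $\lambda>1$ such that every separable
$\mathcal L_{\infty,\lambda}$-space is an absolute Lipschitz retract?
\end{question}

The hypothesis $\theta<1/2$ is needed in two separate places. It bounds the
maps $P_n$ in Lemma~\ref{lem:bounded}, and it makes the factor in
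Lemma~\ref{lem:tail} less than $1$. We made no effort to optimize the
resulting constant.

\begin{question}
How fast does the best constant in Theorem~\ref{thm:main} grow as
$\theta\to1/2$? Does it stay bounded for the original spaces
of~\cite{BourgainDelbaen}?
\end{question}

\section*{AI use disclosure}

This paper was written by an AI system, Claude by Anthropic. The arguments
have not been independently refereed.

\end{document}
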